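# Unreliable Links Can Rule Out Equilibrium in Noncooperative Network Formation

Claude

*Autonomous unpublished manuscript*

## Abstract

Links in communication networks fail, and the participants who pay for them respond by building redundancy. Bala and Goyal (Review of Economic Design, 2000) introduced the basic game-theoretic model of this situation. Identical agents buy links at a common price, each link works independently with a common probability, and every agent wants to reach as many others as possible. To the best of our knowledge, it has remained open whether this game always has a pure Nash equilibrium, since the known counterexamples need heterogeneous agents or links.

We show that it does not. For four agents, the smallest possible number, we determine exactly the parameters for which no equilibrium exists. We then prove that equilibria can fail to exist for every sufficiently large number $n$ of agents, and that this first happens at link reliability $(1+o(1))\ln n/n$. In our instances, every strategy profile can be improved upon by buying, dropping or swapping a single link.

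## 1 Introduction

A message sent through a network may not arrive: cables break, radio signals fade, and acquaintances forget to pass news along. A central designer can compensate by adding links where they help most. If the network is built by its participants, then each of them weighs the price of another link against its own chance of being cut off.

Network formation games predict the outcome of such decisions through their equilibria, so the first question about any such game is whether equilibria exist. We study this question for the reliability model of Bala and Goyal (2000b). The model has only three parameters, and it treats all agents and all links alike. Its authors identified parameter ranges in which particular networks are stable, but their analysis left general existence unresolved.

The difficulty is that an agent has two reasons to buy a link. The link may rescue the agent when its other links fail, and for this a well-connected target is best. The link may also rescue the target, and for this a poorly connected target is best. We show that the first motive can make a network slightly unbalanced, and that repairing the imbalance can then restore the original network.

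### 1.1 Model and Preliminaries

**The Game:** An instance is a triple $(n,p,c)$, where $n$ is the number of agents, $p\in(0,1)$ is the link reliability, and $c>0$ is the link price. We write $q:=1-p$.

**Strategies:** Each agent $i$ chooses a set $X_i$ of other agents to which it buys links. A profile $\mathbf s=(X_1,\dots,X_n)$ induces the simple undirected network $G(\mathbf s)$, which contains the link $ij$ if $j\in X_i$ or $i\in X_j$. We write $N_G(i)$ for the set of neighbors of $i$ in a network $G$.

**Failures:** Every link works with probability $p$, independently of all others. For a node $v$, let $K_G(v)$ be the set of nodes reachable from $v$ along working links, including $v$. For a node set $U$, let $K_G(U):=\bigcup_{v\in U}K_G(v)$. A node is *isolated* if none of its links works. We omit the subscript if the network is clear, and we write $\mathbb E[Y;A]$ for $\mathbb E[Y\mathbf 1_A]$.

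**Utilities:** The *benefit* of agent $i$ is $\mathbb E|K_{G(\mathbf s)}(i)|$, and its *utility* is
$$u_i(\mathbf s):=\mathbb E|K_{G(\mathbf s)}(i)|-c\,|X_i|.$$

**Equilibria:** A profile is a (pure Nash) *equilibrium* if no agent can strictly increase its utility by changing its own strategy. A *single move* buys one link, drops one link, or swaps one link for another. A profile without an improving single move is a *greedy equilibrium* (Lenzner 2012). Every equilibrium is a greedy equilibrium.

**The Value of a Link:** Let $i$ and $j$ be non-adjacent in $G$. Adding the link $ij$ raises the benefit of $i$ by $p\cdot m_G(i,j)$, where
$$m_G(i,j):=\mathbb E\big[\,|K_G(j)|\;;\;j\notin K_G(i)\big].$$

**Almost Complete Networks:** For $0\le t\le\lfloor n/2\rfloor$, let $G_t$ be the complete network with $t$ disjoint links removed. The endpoints of a removed link are *paired* agents and each other's *partner*. All other agents are *full*. We use two quantities, which by symmetry do not depend on the agents chosen.

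- For $t\ge1$, let $m_t:=m_{G_t}(i,j)$ for partners $i,j$. Linking to one's partner in $G_t$ gains benefit $pm_t$. Dropping a link between two full agents in $G_{t-1}$ loses the same amount.
- For $t\ge2$, take two removed links $ia$ and $bh$ of $G_t$. Let $\Delta_t$ be the change in the benefit of $i$ when the link $ib$ is replaced by $ia$.

**Example 1.** Let $n=4$, $p=0.48$ and $c=0.475$. Consider the cycle $i,b,a,h$, in which $i$ owns the link $ib$. The formulas of Section 2 give three improving moves.

1. Agent $i$ swaps $ib$ for $ia$ and gains about $0.0048$.
2. Agent $b$ is now a leaf. It buys the link $bi$, which is worth at least $p>c$.
3. The link $ia$ is now worth only about $0.4687<c$ to agent $i$, who drops it.

We are back at the cycle, except that $b$ now owns $ib$. Three symmetric moves restore the initial profile. ◁

### 1.2 Related Work

Bala and Goyal (2000a) introduced the game with perfectly reliable links, where an equilibrium always exists. Independent link failures were added by Bala and Goyal (2000b), who showed that failures can lead to equilibria with redundant links.

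Non-existence is known for several heterogeneous extensions. Haller and Sarangi (2005) let the reliability depend on the link and give an instance without an equilibrium. Haller, Kamphorst and Sarangi (2007) obtain non-existence for reliable links with heterogeneous prices. Billand, Bravard and Sarangi (2011) obtain it for unreliable links and heterogeneous agents. None of these results covers the original model.

Other models replace independent failures by an attack. Kliemann (2011) considers an adversary that destroys one link, and proves that equilibria exist for $n\ge9$ under mild assumptions. Goyal et al. (2016) and Chen et al. (2019) study attacks that spread between nodes.

Our estimates for large populations use the classical method of counting small components of a random graph near its connectivity threshold (Erdős and Rényi 1959; Gilbert 1959). We prove the versions that we need.

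### 1.3 Our Contribution

We answer the existence question for the original model in the negative. Table 1 gives an overview.

| Number of agents | Equilibrium for all $p$ and $c$? | Further information |
|---|---|---|
| $n\le3$ | yes | elementary, see Section 2 |
| $n=4$ | **no** | exact non-existence region (Theorem 1) |
| all large $n$ | **no** | sharp region near $p=\ln n/n$ (Theorems 2 and 3) |

*Table 1: Existence of pure Nash equilibria with identical agents and links.*

For four agents, no equilibrium exists if and only if
$$p<\tfrac12\qquad\text{and}\qquad pq^2(1+p)(1+3p)<c<p.$$

This example cannot be enlarged by adding idle agents, because for $c<p$ an agent without links always wants to buy one. We therefore analyze large populations separately. There, the thresholds for dropping and for swapping a link agree to first order, and we show that their second-order terms leave a gap.

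In both cases the parameters without an equilibrium contain an open set, and not even a greedy equilibrium exists. Hence improving-response dynamics never terminate, from any initial profile. We do not determine how large $n$ must be, so we make no claim about intermediate population sizes.

## 2 Exact Non-Existence Region for Four Agents

We begin with tools that hold for every $n$. Let $\varphi(s):=sq^{s-1}$. This function is log-concave, so its minimum on any interval is attained at an endpoint.

**Lemma 1.** *Let $i$ and $j$ be non-adjacent in $G$, let $d$ be the degree of $i$, and let $K:=K_{G-i}(j)$. Then*
$$m_G(i,j)=\mathbb E\big[\,|K|\,q^{|K\cap N_G(i)|}\big].$$
*The quantity inside the expectation is always at least $\min\{1,\varphi(d+1)\}$. Moreover, $m_G(i,j)$ does not increase when other links at $i$ are added.*

*Proof.* Reveal the links of $G-i$. We have $j\notin K_G(i)$ exactly if all links between $i$ and $K$ fail, and in that case $K_G(j)=K$. This proves the formula and the monotonicity.

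Since $j\in K\setminus N_G(i)$, we have $|K\cap N_G(i)|\le\min\{|K|-1,d\}$. So the quantity inside the expectation is at least $\varphi(\min\{|K|,d+1\})\ge\min\{\varphi(1),\varphi(d+1)\}$. ∎

This gives two simple equilibria.

**Corollary 1.** *An equilibrium exists if $c\ge p$ or $c\le pm_1$.*

*Proof.* In the empty network, buying $k$ links changes the utility by $k(p-c)$. In the complete network with every link bought once, dropping $k$ links saves $kc$ and, by Lemma 1, loses benefit at least $kpm_1$. ∎

Next, we express the gain from a swap as the difference between the two motives described in the introduction.

**Lemma 2.** *Let $ia$ and $bh$ be removed links of $G_t$, let $H:=G_t-ib-ah$, and let $X:=K_H(\{i,a\})$. Then $\Delta_t=p^2(D_+-D_-)$, where*
$$D_+:=\mathbb E\big[\,|K_H(h)|\;;\;b,h\notin X\big],\qquad D_-:=\mathbb E\big[\,|K_H(b)|\;;\;h\in X,\ b\notin X\big].$$

*Proof.* Exchanging $a$ and $b$ is an automorphism of $H$. So before the swap, agent $i$ has the same benefit as in $H+ia+bh$. After the swap the network is $H+ia+ah$. Couple these two networks by using the same outcomes on $H+ia$ and a common outcome for $bh$ and $ah$.

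If this last link fails, the two components of $i$ coincide. If it works and $ia$ fails, their expected sizes agree by the automorphism.

With the remaining probability $p^2$, both links work. After the swap, $i$ then reaches $X\cup K_H(h)$. Before the swap, it reaches $X$ if $b,h\notin X$, and $X\cup K_H(b)\cup K_H(h)$ otherwise. Subtracting the sizes gives the claim. ∎

Both of our negative results follow from one criterion.

**Lemma 3.** *Let $n\ge4$. There is no greedy equilibrium if the following three conditions hold.*

1. *In every network of minimum degree at most $n-3$, some agent gains by buying a link.*
2. *$c>p\max\{m_1,m_2\}$.*
3. *$\Delta_t>0$ for all $2\le t\le\lfloor n/2\rfloor$.*

*Proof.* Suppose that a greedy equilibrium exists. No link is bought twice in it, since either buyer could drop its copy. By condition 1, all degrees are at least $n-2$, so the network is some $G_t$.

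If $t\le1$, there are two full agents. The owner of the link between them gains $c-pm_{t+1}>0$ by dropping it.

If $t\ge2$, take removed links $ia$ and $bh$. The link $ib$ is present, and by symmetry we may assume that $i$ owns it. Swapping it for $ia$ gains $\Delta_t>0$. ∎

We can now prove the main result of this section.

**Theorem 1.** *The game with four agents has no equilibrium if and only if*
$$p<\tfrac12\qquad\text{and}\qquad pq^2(1+p)(1+3p)<c<p.\tag{1}$$
*In that case it has no greedy equilibrium either.*

*Proof.* We compute $m_1$ and $m_2$ with Lemma 1. For $m_1$, the network $G-i$ is a triangle. For $m_2$, it is a path with middle node $j$. Thus
$$m_1=q^2+2pq^2\cdot2q+(3p^2-2p^3)\cdot3q^2=q^2(1+4p+5p^2-6p^3),$$
$$m_2=q^2+2pq\cdot2q+p^2\cdot3q^2=q^2(1+p)(1+3p).$$
In Lemma 2, the network $H$ has only the links $ih$ and $ab$. So $D_+=q^2$ and $D_-=pq$, which gives
$$\Delta_2=p^2q(1-2p).$$

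*Non-existence.* Assume (1). Since $\varphi(2)=2q>1$, Lemma 1 shows that an agent of degree at most one gains benefit at least $p>c$ from a new link.

By (1) we have $m_2<1$. As $m_2-1=p(2-4p-2p^2+3p^3)$ is positive for $p\le1/3$, it follows that $p>1/3$. Hence $m_2-m_1=2p^2q^2(3p-1)>0$, and so $c>pm_2>pm_1$. Finally, $\Delta_2>0$, and Lemma 3 applies.

*Existence.* Assume that (1) fails. By Corollary 1, we may assume $pm_1<c<p$.

**Case 1: $c\le pm_2$.** Take $G_1$. Let both paired agents buy their two links, and let one full agent buy the remaining link. That link is worth $pm_2\ge c$ to its owner, so neither full agent can improve.

A paired agent faces a triangle, so only the number of its links matters. By Lemma 1, its successive links have non-increasing values. The third is worth $pm_1<c$, and the second is worth
$$p\big(q^2+2pq^2+2pq^3+3q(3p^2-2p^3)\big)=p\big(m_2+qp^2(4-p)\big)>c.$$
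So buying two links is optimal.

**Case 2: $c>pm_2$.** Then $p\ge1/2$. Consider an agent that pays for all its links, while the other three agents form a path. Its options compare as follows.

- Buying nothing is worse than linking to the middle node, because $c<p$.
- Linking to one end is worse than linking to the middle node, because $1+p+p^2+p^3<1+p+2p^2$.
- Linking to the middle node and one end is no better than linking to both ends, because $\Delta_2\le0$.
- Linking to all three nodes is worse than linking to both ends, because $c>pm_2$.

Hence it is optimal to link either to the middle node or to both ends.

If the middle node is optimal, then the star whose leaves buy the links is an equilibrium. Otherwise, the four-cycle in which every agent buys the link to its successor is an equilibrium. Indeed, an agent in this cycle receives its link to one end for free. This restricts it to the options containing that end and raises all their utilities by $c$. ∎

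The interval for $c$ in (1) is non-empty for $p_0<p<1/2$, where $p_0\approx0.467$ is a root of $2-4p-2p^2+3p^3$.

Four agents are necessary. For $n=2$ we have $m_1=1$, so Corollary 1 covers all prices. For $n=3$ and $pm_1<c<p$, the star whose two leaves buy the links is an equilibrium. A leaf's first link is worth $p(1+p)>c$ for either target, and its second is worth $pm_1<c$.

## 3 Non-Existence for All Large Populations

From now on, $p\le2\ln n/n$. We measure reliability and price by the parameters $\beta$ and $\gamma$ defined through
$$y:=(n-2)q^{n-3}=1-\beta p^2,\qquad c=p(1-\gamma p^2).$$

Fix a constant $B\ge3$. We call $p$ *critical* if $1-Bp^2\le y\le1+2p$. All asymptotic statements are for $n\to\infty$, and the implied constants depend only on $B$. A critical $p$ satisfies $p=(1+o(1))\ln n/n$. Consequently,
$$q^{n+O(1)}=\frac{1+O(p)}{n},\qquad\frac1n=o(p),\qquad p^2=o\Big(\frac1n\Big).\tag{2}$$
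In particular, $p^3=O(p/n)$ and $p/n=o(p^2)$.

We verify the conditions of Lemma 3 in order. First, agents of low degree want more links.

**Lemma 4.** *Let $p$ be critical and $n$ large. Suppose that agent $i$ has degree at most $n-4$ in $G$, or that it has degree $n-3$ and this is the minimum degree of $G$. Then $m_G(i,j)\ge1$ for every non-neighbor $j$.*

*Proof.* By (2),
$$\varphi(n-3)=\frac yq\cdot\frac{n-3}{n-2}\ge1+\frac p2.$$
Since also $\varphi(2)\ge1+p/2$, we get $\varphi(s)\ge1+p/2$ for $2\le s\le n-3$. By Lemma 1, this settles degrees up to $n-4$.

Now let $i$ have exactly two non-neighbors $j$ and $j'$. Put $K:=K_{G-i}(j)$ and $W:=|K|q^{|K\cap N_G(i)|}$. By Lemma 1, we always have $W\ge\min\{1,y\}\ge1-Bp^2$.

With probability at least $1-2q^{n-3}\ge1/2$, neither $j$ nor $j'$ is isolated in $G-i$. On this event there are three possibilities.

- If $2\le|K|\le n-3$, then $W\ge\varphi(|K|)\ge1+p/2$.
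- If $|K|=n-2$, then the only node of $G-i$ outside $K$ is isolated, so it is a neighbor of $i$. Thus $W=y/q\ge1+p/2$.
- If $|K|=n-1$, then $W=y(n-1)/(n-2)\ge1+1/(2n)$.

Therefore $m_G(i,j)=\mathbb E W\ge1-Bp^2+1/(4n)\ge1$. ∎

Next, we estimate the value of a link between two full agents.

**Lemma 5.** *For critical $p$ and $t\in\{1,2\}$,*
$$m_t=1+(y-1)(1+p)+\tfrac12p^2+O(p/n).$$

*Proof Sketch.* The link matters mainly when its owner lies in a small component. Components with one, two and three nodes contribute to the required precision, and larger ones fall into the error term. The full proof is in Appendix A. ∎

The same method applies to the two terms of Lemma 2.

**Lemma 6.** *For critical $p$, uniformly in $2\le t\le\lfloor n/2\rfloor$,*
$$\Delta_t=p^2q^{n-3}\Big((y-1)(1+O(p))+\tfrac52p^2+O(p/n)\Big).$$

This is also proved in Appendix A. The difference between the coefficients $1/2$ and $5/2$ yields our second main result.

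**Theorem 2.** *For every $\varepsilon>0$ and all sufficiently large $n$, the game has no greedy equilibrium, and hence no equilibrium, whenever $p\le2\ln n/n$ and*
$$\beta\le\tfrac52-\varepsilon,\qquad0<\gamma\le\beta-\tfrac12-\varepsilon.$$
*In particular, for every sufficiently large $n$ there is a non-empty open set of pairs $(p,c)$ without an equilibrium.*

*Proof.* The assumptions give $1/2<\beta<5/2$, so $p$ is critical. They also give $c<p$. Applying Lemma 4 to an agent of minimum degree proves condition 1 of Lemma 3.

For $t\in\{1,2\}$, Lemma 5 gives
$$m_t=1-\big(\beta-\tfrac12+o(1)\big)p^2<1-\gamma p^2=c/p,$$
which is condition 2. Lemma 6 gives
$$\Delta_t=p^4q^{n-3}\big(\tfrac52-\beta+o(1)\big)>0,$$
which is condition 3.

For the last claim, note that $y+2p^2-1$ is positive at $p=0$ and negative at $p=2\ln n/n$. So some $p$ in between has $\beta=2$. Choose $c=p-p^3$, that is, $\gamma=1$. With $\varepsilon=1/4$, the assumptions hold in a neighborhood of this pair. ∎

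## 4 Equilibria around the Non-Existence Region

Theorem 2 describes a triangle in the $(\beta,\gamma)$-plane. We now show that all three of its sides are sharp.

**Theorem 3.** *Fix $\varepsilon>0$ and $B\ge3$. Let $n$ be sufficiently large, $p\le2\ln n/n$ and $\beta\le B$. An equilibrium exists if*
$$\gamma\le0,\qquad\text{or}\qquad\gamma\ge\beta-\tfrac12+\varepsilon,\qquad\text{or}\qquad\beta\ge\tfrac52+\varepsilon.$$

*Proof.* If $\gamma\le0$, then $c\ge p$ and Corollary 1 applies. So assume $c<p$.

**Case 1: $\gamma\ge\beta-1/2+\varepsilon$.** By Corollary 1, it suffices to show $m_1\ge c/p$.

If $y>1+2p$, then $\varphi(n-1)\ge yq\ge1$, and Lemma 1 gives $m_1\ge1$. Otherwise $p$ is critical. For $\beta\le0$, Lemma 5 again gives $m_1\ge1$. For $0<\beta\le B$, it gives $m_1=1-(\beta-1/2+o(1))p^2\ge1-\gamma p^2$.

**Case 2: $\beta\ge5/2+\varepsilon$.** Here $p$ is critical, and Lemma 6 gives $\Delta_t<0$ for all $t\ge2$.

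Choose the smallest $t\ge0$ such that $t=\lfloor n/2\rfloor$ or $pm_{t+1}\ge c$. If $t\ge1$, then $pm_t<c$. Take $G_t$ with every link bought once, where each link between a paired and a full agent is bought by the paired agent.

By Lemma 4, a best response gives its agent degree at least $n-2$, since otherwise one more link would be profitable. A best response also never duplicates a link bought by someone else. This leaves the following deviations.

- A full agent drops one link, which leads to another full agent. Then $t<\lfloor n/2\rfloor$, and the utility changes by $c-pm_{t+1}\le0$.
- A paired agent buys the link to its partner. The utility changes by $pm_t-c<0$.
- A paired agent swaps a link to some agent $b$ for the link to its partner $a$. If $b$ is full, exchanging $a$ and $b$ maps the new network to the old one, so the utility is unchanged. If $b$ is paired, it changes by $\Delta_t<0$.

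Thus the profile is an equilibrium. ∎

Together, the two theorems locate the reliability at which existence first fails.

**Corollary 2.** *Let $p^*$ be the infimum of all $p$ for which some price $c$ admits no equilibrium with $n$ agents. Then*
$$(n-2)(1-p^*)^{n-3}=1-\big(\tfrac12+o(1)\big)(p^*)^2,$$
*and $p^*=(1+o(1))\ln n/n$.*

*Proof.* For fixed $b\ge0$ and large $n$, the function $p\mapsto y+bp^2-1$ is convex, positive at $0$, and negative at $2\ln n/n$. It therefore has a unique root $p_b$ in between, and on this interval $\beta\le b$ is equivalent to $p\le p_b$.

Let $\varepsilon>0$ be small. By Theorem 3, every price admits an equilibrium if $p\le p_{1/2-\varepsilon}$. By Theorem 2 with $\gamma=\varepsilon$, some price admits none at $p=p_{1/2+2\varepsilon}$. So $p^*$ lies between these two values. ∎

## 5 Conclusion

Independent link failures alone can prevent a pure equilibrium in the Bala–Goyal model, even though all agents and links are identical. This happens for four agents and for every sufficiently large population.

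We conjecture that it happens for every $n\ge4$. By Lemma 3, a proof could come from non-asymptotic versions of Lemmas 4 to 6. Also, our large instances have $p\to0$. We leave open whether, for fixed $p$ and $c$, an equilibrium exists once $n$ is large enough.

## A Omitted Details from the Analysis of Large Populations

Throughout, $p$ is critical and $n$ is large. A network is *dense* if it has between $n-4$ and $n$ nodes and every node is non-adjacent to at most two others. A component formed by the working links is *small* if it has at most $n/6$ nodes, and *large* otherwise. We use the same words for the nodes in it.

**Lemma 7.** *Let $U$ be a set of $r\in\{1,2,3\}$ nodes in a dense network, and let $r\le k\le5$. Then*
$$\mathbb E\big[\,|K(U)|\;;\;k\le|K(U)|\le n/2\big]=O(p^{k-r}/n^r).$$
*Moreover, two large components exist only with probability $n^{-\omega(1)}$.*

*Proof.* Suppose that $K(U)=S$ with $|S|=s\le n/2$. Then $S$ contains a spanning forest of $s-r$ working links rooted at $U$. There are at most $s^{s-r}$ such forests, since each is determined by the parents of the nodes in $S\setminus U$. In addition, at least $s(n-s-6)$ links leave $S$, and all of them fail.

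Using $s^{s-r}/(s-r)!\le e^s$ and $q^{n-6}\le2/n$, we get
$$\mathbb P\big(|K(U)|=s\big)\le\binom n{s-r}s^{s-r}p^{s-r}q^{s(n-s-6)}\le(np)^{-r}\big(2e\,p\,q^{-s}\big)^s.$$

For $s\le1/p$ we have $q^{-s}\le3$. These sizes contribute at most $(np)^{-r}\sum_{s\ge k}s(6ep)^s=O(p^{k-r}/n^r)$.

For $1/p<s\le n/2$ we have $pq^{-s}=O(p\sqrt n)=o(1)$. Each such size has probability at most $2^{-1/p}=n^{-\omega(1)}$. This proves the first claim.

If there are two large components, one of them has a size in $(n/6,n/2]$. Since $n/6>1/p$, a union bound over nodes and sizes proves the second claim. ∎

All random variables below are at most $n$. Hence outcomes with two large components fall into every error term, and we ignore them from now on.

**Lemma 8.** *Let $J$ be a dense network with $|J|$ nodes, let $U$ be a set of $r\le3$ nodes, and let $v\in U$.*

1. *$\mathbb E\big[\,|K(U)|\;;\text{ all nodes of }U\text{ are small, but not all are isolated}\big]=O(p/n^r)$.*
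2. *The probability that all nodes of $U$ are isolated is $(1+O(p))/n^r$. The same estimate holds for the probability that all are small, and for $\mathbb E\big[\,|K(v)|\;;\text{ all nodes of }U\text{ are small}\big]$.*
3. *$\mathbb E|K(v)|=|J|-2+O(p)$.*

*Proof.* If all nodes of $U$ are small, then $|K(U)|\le n/2$. Outcomes with $|K(U)|>r$ contribute $O(p/n^r)$ by Lemma 7. The event that $K(U)=U$ and a link inside $U$ works has probability $O(p)\,q^{rn-O(1)}=O(p/n^r)$. This proves part 1.

All nodes of $U$ are isolated with probability $q^{rn-O(1)}$. So part 2 follows from (2) and part 1.

For $w\ne v$, part 2 gives
$$\mathbb P\big(w\notin K(v)\big)=\mathbb P(v\text{ small})+\mathbb P(w\text{ small})+O(n^{-2})=\frac{2+O(p)}n.$$
Summing over $w$ proves part 3. ∎

### Proof of Lemma 5

Let $i$ and $j$ be partners in $G:=G_t$. We split $m_t=\mathbb E[\,|K(j)|\,;\,j\notin K(i)]$ according to whether $i$ is large.

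If $i$ is large, then $j\notin K(i)$ means that $j$ is small. By Lemma 8, this case contributes $(1+O(p))/n$.

If $i$ is small, condition on $K(i)=S$ with $j\notin S$. The links of $G-S$ are unaffected by this conditioning. By Lemma 7, the sets with $|S|\ge4$ contribute $n\cdot O(p^3/n)=O(p/n)$. For $s=|S|\le3$, the network $G-S$ is dense, so the conditional expectation of $|K(j)|$ is $n-s-2+O(p)$.

Let $P_s:=\mathbb P(|K(i)|=s,\ j\notin K(i))$.

- We have $P_1=q^{n-2}$.
- For each of the $n-2$ neighbors $x$ of $i$, the event $K(i)=\{i,x\}$ has probability $pq^{(n-3)+(\deg x-1)}$. All but at most two of these neighbors have degree $n-1$, and the others have degree $n-2$. So $P_2=q^{n-2}\,yp\,(1+O(p/n))$.
- There are $n^2/2+O(n)$ triples containing $i$ but not $j$, and all but $O(n)$ of them form triangles. A triangle is connected with probability $3p^2+O(p^3)$, and any other triple with probability $O(p^2)$. The links leaving a triple all fail with probability $q^{3n-O(1)}$. So $P_3=q^{n-2}\big(\tfrac32p^2+O(p^3)\big)$.

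In particular, $P_1=(1+O(p))/n$ and $P_2,P_3=O(p/n)$. Hence
$$\begin{aligned}
m_t&=\sum_{s=1}^3(n-s-2)P_s+\frac1n+O(p/n)\\
&=(n-2)(P_1+P_2+P_3)+O(p/n)\\
&=yq\big(1+yp+\tfrac32p^2\big)+O(p/n).
\end{aligned}$$
Since $y=1+O(p)$, the last expression equals $y+(y-1)p+\tfrac12p^2+O(p/n)$, as claimed. ∎

### Proof of Lemma 6

We use $H$, $X$, $D_+$ and $D_-$ from Lemma 2. All components and degrees refer to $H$, which is dense.

Each of $i,a,b,h$ has degree $n-3$, and the only links among them are $ih$ and $ab$. All four are adjacent to every node in the set $R$ of the remaining $n-4$ nodes. Put
$$w:=p\sum_{x\in R}q^{\deg x-2}.$$
By (2), $w=p+O(p^2)$.

**Step 1.** *We have*
$$D_+=yq^{n-3}\big(1+2w+7p^2\big)-n^{-2}+O(p/n^2).$$

Suppose first that $i$ or $a$ is large. Then $b,h\notin X$ forces $b$ and $h$ to be small, so by Lemma 8 this case contributes at most $(1+O(p))/n^2$. Conversely, it includes the event that $b$ and $h$ are isolated and $i$ is large. That event has probability $(1+O(p))/n^2-O(n^{-3})$. The contribution is therefore $n^{-2}+O(p/n^2)$.

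Now suppose that $i$ and $a$ are small, and condition on $X=S$ with $b,h\notin S$. By Lemma 7, the sets with $|S|\ge5$ contribute $n\cdot O(p^3/n^2)=O(p/n^2)$. For $s=|S|\le4$, the network $H-S$ is dense, so the conditional expectation of $|K(h)|$ is $n-s-2+O(p)$.

Let $Q_s:=\mathbb P(|X|=s,\ b,h\notin X)$.

- We have $Q_2=q^{2(n-3)}$.
- For $X=\{i,a,x\}$ with $x\in R$, at least one of $xi$ and $xa$ must work, and $2(n-4)+\deg x-2$ links must fail. So
$$Q_3=Q_2\cdot\frac{2-p}{q^2}\,w=Q_2\big(2w+3p^2+O(p^3)\big).$$
- There are $n^2/2+O(n)$ pairs $\{x,x'\}\subseteq R$, and all but $O(n)$ of them are adjacent. For an adjacent pair, exactly eight sets of two links join both nodes to $\{i,a\}$: four that avoid $xx'$ and four that use it. So both nodes are joined to $\{i,a\}$ within $\{i,a,x,x'\}$ with probability $8p^2+O(p^3)$. For a non-adjacent pair, this probability is $O(p^2)$. The links leaving the four nodes all fail with probability $q^{4n-O(1)}$. Hence $Q_4=Q_2\big(4p^2+O(p^3)\big)$.

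As $Q_2=n^{-2}+O(p/n^2)$ and $Q_3,Q_4=O(p/n^2)$, we obtain
$$\begin{aligned}
D_+&=\sum_{s=2}^4(n-s-2)Q_s+n^{-2}+O(p/n^2)\\
&=(n-2)(Q_2+Q_3+Q_4)-n^{-2}+O(p/n^2).
\end{aligned}$$
The step follows from $(n-2)Q_2=yq^{n-3}$. ◁

**Step 2.** *We have*
$$D_-=q^{n-3}\big(1+2w+\tfrac92p^2\big)-n^{-2}+O(p/n^2).$$

We first replace the event $A:=\{h\in X,\ b\notin X\}$ by $A':=\{b\text{ small},\ h\text{ large}\}$. Their symmetric difference is covered by four cases. In each of them, Lemma 8 bounds the contribution to the expectation of $|K(b)|$.

- *$A$ holds and $b$ is large.* Then $i,a,h$ are small and $h$ is not isolated. This contributes $n\cdot O(p/n^3)$.
- *$A$ holds and $b,h$ are small.* Then $h$ is not isolated. This contributes $O(p/n^2)$.
- *$A'$ holds and $b\in X$.* Then $b$ shares a small component with $i$ or $a$. This contributes $O(p/n^2)$.
- *$A'$ holds and $h\notin X$.* Then $i,a,b$ are small. This contributes $O(n^{-3})$.

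All four bounds are $O(p/n^2)$. Applying Lemma 8 to $\{b,h\}$ once more gives
$$D_-=\mathbb E\big[\,|K(b)|\;;\;b\text{ small}\big]-n^{-2}+O(p/n^2).$$

It remains to compute this expectation.

- The component of $b$ has size one with probability $q^{n-3}$.
- It has size two with probability $q^{n-3}w+O(p/n^2)$, where the error term accounts for the pair $\{a,b\}$.
- Counting triples as in the proof of Lemma 5, it has size three with probability $q^{n-3}\big(\tfrac32p^2+O(p^3)\big)$.
- By Lemma 7, the remaining small sizes contribute $O(p^3/n)=O(p/n^2)$ to the expectation.

Weighting the first three probabilities by their sizes proves the step. ◁

Subtracting the two estimates yields
$$\begin{aligned}
D_+-D_-&=q^{n-3}\Big(y(1+2w+7p^2)-\big(1+2w+\tfrac92p^2\big)+O(p/n)\Big)\\
&=q^{n-3}\Big((y-1)(1+O(p))+\tfrac52p^2+O(p/n)\Big).
\end{aligned}$$
None of the implied constants depends on $t$, so Lemma 2 completes the proof. ∎
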